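# A short proof that logarithmic feedback corrects one third of errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Guruswami and Zhang proved that a $k$-bit message can be protected against a fraction $1/3-\varepsilon$ of adversarial bit flips using $O_\varepsilon(\log k)$ bits of noiseless feedback in $O_\varepsilon(1)$ rounds, at constant rate and in near-linear time. We give a much simpler protocol and proof. The sender either transmits an ordinary list-decodable encoding of her message or answers yes/no questions by repeating one bit. The analysis consists of one multiplicative-weights calculation and one potential function. All guarantees of the original theorem are retained, and the number of rounds improves by a factor $1/\varepsilon$.

## 1. Introduction

Alice holds $x\in\{0,1\}^k$ and wants Bob to learn it. In each round, Bob sends noiseless feedback and then Alice sends a block of bits. The number of rounds and all message lengths are fixed in advance. An adversary who knows everything may flip Alice's bits. A protocol *tolerates* a fraction $\alpha$ of errors if Bob outputs $x$ whenever at most an $\alpha$ fraction of all of Alice's bits are flipped.

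We prove the main theorem of Gupta, Guruswami and Zhang [GGZ23, Theorem 1.1] in the following form.

**Theorem 1.** *For every $0<\varepsilon<1/3$ and $k\ge2$ there is a deterministic protocol that tolerates a fraction $1/3-\varepsilon$ of errors and in which*

- *Alice sends $k\cdot\mathrm{poly}(1/\varepsilon)$ bits;*
- *Bob sends $O(\varepsilon^{-4}\log k+\varepsilon^{-7})$ bits, in $O(\varepsilon^{-3}\log(1/\varepsilon))$ rounds;*
- *both parties run in time $k\cdot\mathrm{poly}(\log k,1/\varepsilon)$.*

### Previous results

Without feedback, the threshold for the tolerable fraction is $1/4$. With feedback after every bit it is $1/3$, as shown by Berlekamp [Ber64]. Spencer and Winkler [SW92] gave another proof of this. Haeupler, Kamath and Velingker [HKV15] studied limited feedback. They asked whether a deterministic protocol can reach $1/3$ when the feedback is a vanishing fraction of Alice's communication.

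Gupta, Guruswami and Zhang [GGZ23] answered this question by proving Theorem 1 with different polynomial factors in $1/\varepsilon$. Their protocol has $O(\varepsilon^{-4}\log(1/\varepsilon))$ rounds. They also proved an analogue for erasures and lower bounds on the feedback, including that $\Omega(\log k)$ bits are needed to beat $1/4$. We do not revisit those results.

Related work treats the tradeoff between rounds and resilience for feedback of unrestricted length [BEKSZ25], and list decoding with feedback [GZ25, JMZBJ25]. To my knowledge, the proof in [GGZ23] is the only previous proof of their theorem.

### What is new

We keep the following framework from [GGZ23]. Bob gives each message a score, which is a lower bound on the number of errors so far if that message is Alice's. List decoding supplies a few low-scoring *suspects*. When the best suspects are well ahead of all non-suspects, Bob describes the suspects by a few coordinates, and the parties play a small game to distinguish them.

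The obstacle is that a short description cannot distinguish a suspect from all non-suspects. A non-suspect may give the same answers as the best suspect, and so accumulate no errors. Most of the difficulty in [GGZ23] comes from preventing this.

We allow it, and compensate for it. Bob can choose his questions so that if the best suspect is charged an error fraction $\theta$, every other suspect is charged at least about $1-2\theta$ (Lemma 3). Non-suspects can be charged $\theta$. The two leaders and a non-suspect are then charged at least about

$$\theta+(1-2\theta)+\theta=1$$

in total, which is the required $1/3$ each. A single potential function turns this into a proof (Lemma 4).

| | [GGZ23] | This paper |
|---|---|---|
| Modes of operation | Three | Two |
| Alice's message in the small game | A purpose-built code with distances $2/3$, $1/3$ and $0$, list-decoded in every round | One bit, repeated |
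| Analysis of the small game | An auxiliary game on pairs, a matching between pairs, a potential with several cases, and a separate argument for non-suspects | Lemma 3 |
| Global analysis | Two inductive invariants and an endgame | Lemma 4 |

Lemma 3 uses the multiplicative-weights method [LW94, FS97]. Exponential weights on unordered pairs appear in the analysis of [GGZ23]. Here the pairs are ordered, and the weights determine the questions. Our potential is a variant of the three-term potentials in [SW92] and [GGZ23].

## 2. Parameters and the code

Set

$$T=\lceil 2/\varepsilon\rceil,\qquad \delta=1/T,\qquad D=T^3,\qquad n=\lceil 6\delta^{-2}\ln D\rceil .$$

Write $\Delta$ for relative Hamming distance. Our only outside ingredient is an ordinary list-decodable code, which [GGZ23] also needs.

**Fact 2.** *There is a code $C:\{0,1\}^k\to\{0,1\}^N$, with $N\le k\cdot\mathrm{poly}(1/\delta)$ and $N$ divisible by $n$, such that:*

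1. *$\Delta(C(y),C(z))\ge\frac12-\delta$ whenever $y\ne z$.*
2. *For every $r\in\{0,1\}^N$, at most $\delta^{-2}$ messages $y$ satisfy $\Delta(C(y),r)\le\frac12-\delta$.*
3. *Encoding, and listing these messages given $r$, take deterministic time $k\cdot\mathrm{poly}(\log k,1/\delta)$.*

This fact is standard and does not involve feedback. For completeness, the appendix derives it from classical results.

The protocol has $T$ *epochs* of $n$ rounds each. Alice sends $M=N/n$ bits per round, and hence $N$ bits per epoch.

## 3. Asking questions about a small set

Let $S$ be a set with $2\le|S|\le D$, and suppose Alice holds an element of $S$. In each of $n$ rounds, Bob names a subset $A\subseteq S$. Alice sends $1^M$ if her element lies in $A$, and $0^M$ otherwise.

For $a\in S$, let $e_i(a)$ be the fraction of the bits received in round $i$ that disagree with the correct answer for $a$. Put

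$$e(a)=\frac1n\sum_{i=1}^n e_i(a).$$

Bob can compute these numbers. If Alice holds $a$, then $e(a)$ is the true fraction of flipped bits.

**Lemma 3.** *Bob has a deterministic strategy that guarantees, whatever he receives,*

$$2e(a)+e(b)\ge 1-2\delta\qquad\text{for all distinct }a,b\in S.$$

*Proof.* Bob keeps a weight $w(a,b)$ for each ordered pair of distinct elements. It starts at $1$, and after round $i$ it is multiplied by

$$1-\delta\cdot\frac{2e_i(a)+e_i(b)}3 .$$

Before round $i$, let $W$ be the total weight, and define

$$\mu(a)=\frac1W\sum_{b\ne a}\Big(\tfrac23\,w(a,b)+\tfrac13\,w(b,a)\Big).$$

This is a probability distribution on $S$ with $\mu(a)\le\frac23$ for every $a$. Hence some set $A$ has $\frac13\le\mu(A)\le\frac23$. Indeed, if one element has mass at least $\frac13$, take it alone. Otherwise, add elements until the mass first reaches $\frac13$. Bob names this set $A$.

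If a fraction $\rho$ of the received bits are ones, then

$$\sum_a\mu(a)e_i(a)=\mu(A)(1-\rho)+(1-\mu(A))\rho\ \ge\ \tfrac13 .$$

The new total weight is $W\big(1-\delta\sum_a\mu(a)e_i(a)\big)\le W(1-\delta/3)$. After $n$ rounds, the total weight is therefore at most $D^2\exp(-\delta n/3)$.

Since $1-z\ge\exp(-z/(1-\delta))$ for $0\le z\le\delta$, the final weight of each pair satisfies

$$\exp\Big(-\frac{\delta n}{1-\delta}\cdot\frac{2e(a)+e(b)}3\Big)\ \le\ w(a,b)\ \le\ D^2\exp\Big(-\frac{\delta n}3\Big).$$

Taking logarithms gives

$$2e(a)+e(b)\ \ge\ (1-\delta)\Big(1-\frac{6\ln D}{\delta n}\Big)\ \ge\ (1-\delta)^2\ \ge\ 1-2\delta. \qquad\blacksquare$$

## 4. The protocol

Bob maintains a set $S\subseteq\{0,1\}^k$ of *suspects*, a *score* $p(y)$ for every message $y$, and a number $u$. Every non-suspect has score $u$. Initially $S$ is empty, and $u$ and all scores are $0$.

Let $p_1\le p_2$ be the two smallest scores among all $2^k$ messages, counted with multiplicity. At the start of each epoch, Bob compares $u$ with $p_2+1$ and tells Alice which kind of epoch to run.

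**Code epoch (if $u\le p_2+1$).**

1. Alice sends $C(x)$, and Bob receives a word $r$.
2. Bob adds to $S$ every $y$ with $\Delta(C(y),r)\le\frac12-\delta$.
3. He increases each score $p(y)$ by $\min\{\Delta(C(y),r),\frac12-\delta\}$, and increases $u$ by $\frac12-\delta$.

**Question epoch (if $u>p_2+1$).**

1. Bob chooses a set $I$ of fewer than $|S|$ coordinates on which the suspects have distinct restrictions. He sends $I$ and the list of these restrictions. During this epoch, suspects are named by their positions in the list.
2. Alice takes as her *proxy* the suspect that agrees with $x$ on $I$, or the first suspect if none does.
3. They run Lemma 3 on $S$, with fresh weights and with Alice holding her proxy. Let $\theta=\min_{a\in S}e(a)$.
4. Bob increases the score of each suspect $a$ by $e(a)$. He increases $u$ and the score of each non-suspect by $\theta$.

After $T$ epochs, Bob outputs a message of smallest score.

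The question epoch is well defined. Since $p_2<u$, the two lowest-scoring messages are suspects, so $|S|\ge2$. Each epoch adds at most $\delta^{-2}=T^2$ suspects, so $|S|\le D$. To find $I$, start with the empty set. While two suspects agree on $I$, add a coordinate on which they differ. Each step increases the number of distinct restrictions, so there are fewer than $|S|$ steps.

## 5. Proof of Theorem 1

### The true message has a small score

In each epoch, $p(x)$ increases by at most the fraction of that epoch's bits that were flipped. This is immediate in a code epoch.

In a question epoch, the flipped fraction is $e(a^*)$, where $a^*$ is Alice's proxy. If $x\in S$, then $a^*=x$ and the increase is exactly $e(a^*)$. If $x\notin S$, the increase is $\theta\le e(a^*)$.

All epochs have the same length. So if at most a fraction $\frac13-\varepsilon$ of Alice's bits are flipped, then at the end

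$$p(x)\le\Big(\frac13-\varepsilon\Big)T\le\frac T3-2. \tag{1}$$

### Only one message has a small score

Define

$$\Phi=p_1+p_2+\min\{u,\ p_2+2\}.$$

**Lemma 4.** *Every epoch increases $\Phi$ by at least $1-2\delta$.*

*Proof.* Primes denote values after the epoch. Note that $u$ and every score increase by an amount in $[0,1]$. Let $y\ne z$ be the two lowest-scoring messages *after* the epoch. Before the epoch we had $p(y)+p(z)\ge p_1+p_2$. So $p_1+p_2$ increases by at least as much as $p(y)+p(z)$ does.

*Code epoch.* The sum $p(y)+p(z)$ increases by at least $\frac12-\delta$. Indeed, either one of the two increments equals $\frac12-\delta$, or their sum is

$$\Delta(C(y),r)+\Delta(C(z),r)\ge\Delta(C(y),C(z))\ge\tfrac12-\delta .$$

Since $u\le p_2+1$, we have $u'\le p_2'+2$. The last term of $\Phi$ therefore changes from $u$ to $u'$, and it too increases by $\frac12-\delta$.

*Question epoch.* Since $p_2'\le p_2+1<u\le u'$, both $y$ and $z$ are suspects. So $p(y)+p(z)$ increases by $e(y)+e(z)$. Every score and $u$ increase by at least $\theta$, and hence so does the last term of $\Phi$.

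Choose $a\in S$ with $e(a)=\theta$. One of $y,z$, say $z$, differs from $a$. By Lemma 3, the total increase is at least

$$e(y)+e(z)+\theta\ \ge\ 2e(a)+e(z)\ \ge\ 1-2\delta. \qquad\blacksquare$$

Initially $\Phi=0$. At the end, therefore,

$$3p_2+2\ \ge\ \Phi\ \ge\ (1-2\delta)T=T-2,$$

so $p_2\ge\frac T3-\frac43$. By (1), $p(x)<p_2$. Thus $x$ is the unique message of smallest score, and Bob outputs it.

### Resources

There are $Tn=O(\varepsilon^{-3}\log(1/\varepsilon))$ rounds, and Alice sends $TN\le k\cdot\mathrm{poly}(1/\varepsilon)$ bits.

In the first round of each epoch, Bob uses $O(D\log k+D^2)$ bits to send the kind of epoch, the set $I$ and the restrictions. In every round he uses $D$ bits for a question. Short or unneeded messages are padded, so all lengths are fixed in advance. The total feedback is

$$O\big(T(D\log k+D^2+nD)\big)=O(\varepsilon^{-4}\log k+\varepsilon^{-7}).$$

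Bob stores only $S$, the scores on $S$, and $u$. He finds the two lowest-scoring messages by examining $S$ and the lexicographically first two non-suspects, if they exist. Scores are multiples of $1/(2TN)$, and weights are multiples of $(3TM)^{-n}$, so these numbers have $\mathrm{poly}(\log k,1/\varepsilon)$ bits.

Apart from encoding and list decoding $C$, the parties perform $\mathrm{poly}(1/\varepsilon)$ arithmetic operations on such numbers and $\mathrm{poly}(1/\varepsilon)$ scans of strings of length at most $N$. Both therefore run in time $k\cdot\mathrm{poly}(\log k,1/\varepsilon)$. This proves Theorem 1. $\blacksquare$

## Appendix: the standard code

We derive Fact 2 by the usual concatenation argument from two published results.

**(A) Small-bias codes** [NN93, ABNNR92]. For all $k$ and $0<\gamma<\frac12$, there is a binary linear code of dimension $k$, length $k\cdot\mathrm{poly}(1/\gamma)$ and relative distance at least $\frac12-\gamma$. It can be constructed in deterministic time $\mathrm{poly}(k/\gamma)$.

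**(B) Fast list recovery of Reed–Solomon codes** [Sud97, Ale05]. Let $q=2^m$ and $1\le d<q$. For each $\alpha\in\mathbb F_q$, let $\Lambda_\alpha\subseteq\mathbb F_q$ have size at most $\ell$. In deterministic time $q\cdot\mathrm{poly}(m,\ell,q/d)$, one can list all polynomials $f$ of degree less than $d$ such that $f(\alpha)\in\Lambda_\alpha$ for at least $2\sqrt{d\ell q}$ values of $\alpha$. The list has size $\mathrm{poly}(\ell,q/d)$.

See also [JNSV17] and [NRS17] for the interpolation and root-finding steps of (B). The required univariate root finding over $\mathbb F_{2^m}$ is deterministic by [Ber70].

In this appendix $k$ and $\delta$ vary, with $1/\delta\ge2$ an integer. Call a family of binary codes $C_{k,\delta}$ for $k$-bit messages *good* if $C_{k,\delta}$ has length at most $k\cdot\mathrm{poly}(1/\delta)$ and relative distance at least $\frac12-\delta^2$. Its *cost* $t(k,\delta)$ is the time needed to construct the code, to encode, and to list decode at radius $\frac12-\delta$.

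**List size.** In a good family, these lists have size at most $1/(2\delta^2)$. This is the Johnson bound, which we recall. Represent words by sign vectors scaled to unit length. If codewords $v_1,\dots,v_L$ lie within distance $\frac12-\delta$ of $r$, then $\langle v_i,r\rangle\ge2\delta$, while $\langle v_i,v_j\rangle\le2\delta^2$ for $i\ne j$. Hence

$$(2\delta L)^2\le\Big\|\sum_i v_i\Big\|^2\le L+2\delta^2L^2,$$

which gives the bound.

**Concatenation.** Given a good family, we build another. Let $m$ be the least positive integer for which $q=2^m$ and $d=\lfloor\delta^4q/8\rfloor$ satisfy $md\ge k$. Then $m=O(\log(k/\delta))$ and $q/d\le16\delta^{-4}$. Minimality also gives $qm=O((k+m)\delta^{-4})\le k\cdot\mathrm{poly}(1/\delta)$.

Read the message as a polynomial of degree less than $d$ over $\mathbb F_q$. Evaluate it at all $q$ points by fast multipoint evaluation, and encode each value with $C_{m,\delta/2}$. The new family is good, since its relative distance is at least

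$$\Big(1-\frac{\delta^4}8\Big)\Big(\frac12-\frac{\delta^2}4\Big)\ge\frac12-\delta^2 .$$

To decode, list decode each block at radius $\frac12-\frac\delta2$. This gives sets $\Lambda_\alpha$ of size at most $\ell=2\delta^{-2}$. Suppose a codeword lies within $\frac12-\delta$ of the received word. Then the fraction of its blocks at distance more than $\frac12-\frac\delta2$ is at most $\frac{1-2\delta}{1-\delta}\le1-\delta$. So at least $\delta q\ge2\sqrt{d\ell q}$ of its symbols lie in their lists, and (B) finds it. Finally, re-encode the candidates and discard those that are too far away. The new cost is at most

$$k\cdot\mathrm{poly}(\log k,1/\delta)\cdot t(m,\delta/2).$$

**Conclusion.** The codes in (A), with $\gamma=\delta^2$ and exhaustive decoding, form a good family of cost $2^k\,\mathrm{poly}(k/\delta)$. One concatenation gives cost $\mathrm{poly}(k/\delta)$. A second gives cost $k\cdot\mathrm{poly}(\log k,1/\delta)$.

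To make the length divisible by $n\le\mathrm{poly}(1/\delta)$, repeat each codeword $n$ times. This preserves the relative distance, and hence the bound on the list size. A codeword within $\frac12-\delta$ of the received word is within that distance on at least one copy. So it suffices to decode every copy and filter the results. This proves Fact 2. $\blacksquare$
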